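\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The density that guarantees mobile sampling]{On the Density that Guarantees Stable Mobile Sampling of Bandlimited Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how dense a set of trajectories must be to guarantee stable sampling of all fields with spectrum in a symmetric convex body $\Omega$. The answer is governed by one number, the largest first intrinsic volume $\N(\Omega)$ of a zonoid contained in $\Omega$. We prove that an arbitrary measure is sampling, with explicit stability bounds, once its density exceeds $\N(\Omega)$ times its concentration on small flat plates, up to an error that vanishes with the size of the plates. It follows that the critical density of hypersurfaces is exactly $\N(\Omega)$, for every $\Omega$. For curves of thickness $\rho$ in $\R^3$ the critical path density is asymptotic to $\N(\Omega)/(2\rho)$. For separated point sets in $\R^d$ the sharp constant involves $\N(\Omega)$ and the sphere packing density of $\R^{d-1}$. We also prove a condition without error term that holds at every scale and is sharp for balls, boxes and all planar spectra.
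\end{abstract}
\maketitle

\section{Introduction}

A Nyquist rate makes two statements about the recovery of a signal from measurements. Below the rate every sampling scheme fails, and above it every reasonable scheme succeeds. For bandlimited functions of one variable both statements hold, by the theorems of Beurling, Kahane and Landau \cite{Beu,Lan,OU}. This article is about the second statement in several variables, where the measurements may be taken on points, curves or surfaces.

We write $\widehat f(\xi)=\int f(x)e^{-2\pi i\ip{\xi}{x}}\,dx$. The spectrum $\Omega\subset\R^d$, $d\ge2$, is always a convex body with $\Omega=-\Omega$, and
\[
\B_\Omega=\{f\in L^2(\R^d):\operatorname{supp}\widehat f\subseteq\Omega\}.
\]
In mobile sampling, as introduced by Unnikrishnan and Vetterli \cite{UV}, a field $f\in\B_\Omega$ is recorded along the paths of moving sensors. The reconstruction is stable if
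\begin{equation}\label{eq:samp}
A\|f\|_2^2\le\int|f|^2\,d\mu\le B\|f\|_2^2\qquad\text{for all }f\in\B_\Omega,
\end{equation}
where $\mu$ is arc length on the paths and $A,B>0$. The cost of the scheme is its path density, the length of the paths per unit volume.

Gr\"ochenig, Romero, Unnikrishnan and Vetterli \cite{GRUV} found the least path density of parallel lines that permits stable sampling. They also showed that general curves can be sampling at arbitrarily small path density, so the first half of a Nyquist theorem fails for them. The second half is known for special families such as spirals \cite{JNR,RUZ}. A general result was obtained by Jaye and Mitkovski \cite{JM} and sharpened by Jaye, Mitkovski and Vempati \cite{JMV}: a regular \emph{hypersurface} is sampling if its surface density exceeds the first intrinsic volume $V_1(\Omega)$, which is a multiple of the mean width. They showed that this threshold is sharp for cubes, for balls, and for planar spectra invariant under a quarter turn.

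Three questions remain. The correct threshold for a general spectrum is not known. The proofs use compactness and give no value for $A$. Most importantly, the theorem says nothing about a sensor that moves in three-dimensional space. As noted in \cite{JM}, density alone cannot suffice there, since curves of any path density fit into a sparse family of planes.

We show that local concentration near hyperplanes is the only obstruction. Let $\Theta_r(\mu)$ be the largest mass per unit area that a measure $\mu$ gives to a thin flat plate of radius $r$. Let $\N(\Omega)$ be the largest first intrinsic volume of a zonoid in $\Omega$. Our main result, Theorem~\ref{th:main}, states that every measure with
\begin{equation}\label{eq:intro}
D^-(\mu)>(1+C_\Omega r^{1/4})\,\N(\Omega)\,\Theta_r(\mu)
\end{equation}
for a single small $r$ satisfies \eqref{eq:samp}, with explicit $A$ and $B$. Here $D^-$ is the lower Beurling density, and no smoothness or dimension is prescribed for $\mu$.

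This one inequality determines the \emph{critical density}, the supremum of the densities of the non-sampling configurations, in three settings (Section~\ref{sec:crit}).
\begin{itemize}
\item For regular hypersurfaces it equals $\N(\Omega)$. Hence the threshold of \cite{JMV} is sharp if and only if $\Omega$ is a zonoid. For the cross-polytope that threshold grows like $\sqrt{\log d}$, while the true value is $2\sqrt2$.
\item For curves of thickness $\rho$ in $\R^3$ it is $(1+o(1))\,\N(\Omega)/(2\rho)$ as $\rho\to0$.
\item For $2\rho$-separated sets in $\R^d$ it is $(1+o(1))\,\Delta_{d-1}\N(\Omega)/(\omega_{d-1}\rho^{d-1})$, where $\Delta_{d-1}$ is the optimal sphere packing density in $\R^{d-1}$.
\end{itemize}
For separated sets, uniqueness theorems of this order of magnitude go back to Ronkin \cite{Ron} and Berndtsson \cite{Ber}. To our knowledge, the exact thresholds for curves and points are new. A second result, Theorem~\ref{th:gauss}, replaces plates by Gaussians. It holds at every scale, with the constant $V_1(\Omega)$ and no error term.

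Several ingredients are borrowed. Counting zeros on lines by Jensen's formula is the method of \cite{Ron,DF,JM,JMV}, and products of trigonometric factors serve as extremal examples in \cite{JM,JMV}. Looking near a maximum point is Beurling's device, which we apply to a local average of $\log|f|$. Real algebraic geometry was brought to Remez inequalities by Yomdin \cite{Yom}. We control the normal of an algebraic hypersurface by removing sets of codimension two, as is done in polynomial partitioning \cite{Guth}. The main new step is to combine these tools so that no constant is lost. The set where a bandlimited function is tiny is enclosed, apart from a negligible piece, between pairs of almost flat sheets. The normals of these sheets generate a zonoid that almost fits into the spectrum.

Section~\ref{sec:def} contains the definitions. The main theorem is proved in Section~\ref{sec:main} and applied in Section~\ref{sec:crit}. Section~\ref{sec:gauss} gives the Gaussian condition, and Section~\ref{sec:conc} lists what remains open. Auxiliary results are collected in Section~\ref{sec:tech}.

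\bigskip
\noindent{\bf Notation.} $B_a(x)$ is the closed ball of radius $a$ about $x$, and $B_a=B_a(0)$. We write $|E|$ for Lebesgue measure, $\Hs^k$ for Hausdorff measure, and $\omega_k$ for the volume of the unit ball of $\R^k$. The support function of $\Omega$ is $h(y)=\max_{\xi\in\Omega}\ip{\xi}{y}$. Constants $C,c>0$ depend only on $\Omega$ and may change from line to line.

The space $\B^\infty_\Omega$ consists of the bounded functions with spectrum in $\Omega$. We use the following standard facts \cite{OU}. Each $F\in\B_\Omega^\infty$ is entire and satisfies
\[
|F(x+iy)|\le\|F\|_\infty e^{2\pi h(y)},\qquad\|\nabla F\|_\infty\le C\|F\|_\infty .
\]
The upper bound in \eqref{eq:samp} holds with $B=C\sup_x\mu(B_1(x))$.

\section{Sampling measures, plates and zonoids}\label{sec:def}

A positive Borel measure $\mu$ is \emph{sampling} for $\B_\Omega$ if \eqref{eq:samp} holds for some $A,B>0$. Its lower density is
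\[
D^-(\mu)=\liminf_{R\to\infty}\ \inf_{x\in\R^d}\frac{\mu(B_R(x))}{|B_R|}.
\]
For counting measure, arc length and surface measure this is the Beurling density, the path density and the surface density, respectively.

\begin{definition}
Let $0<r<1$. The \emph{plate} with center $x$ and normal $e\in\Sph$ is
\[
\Pi_r(x,e)=\{y\in B_r(x):|\ip{y-x}{e}|\le r^{4/3}\}.
\]
The \emph{plate concentration} of $\mu$ is
\[
\Theta_r(\mu)=\sup_{x,e}\frac{\mu(\Pi_r(x,e))}{\omega_{d-1}r^{d-1}}.
\]
\end{definition}

Surface measure on a hyperplane has $\Theta_r=1$. A ball of radius $r^{4/3}$ lies in one plate, and a ball of radius $r$ is covered by at most $3r^{-1/3}$ parallel plates. Therefore
\begin{equation}\label{eq:balls}
\mu(B_{r^{4/3}}(x))\le C\,\Theta_r(\mu)\,r^{d-1},\qquad
\mu(B_r(x))\le C\,\Theta_r(\mu)\,r^{d-4/3}.
\end{equation}

Next we describe how the spectrum enters. The first intrinsic volume of $\Omega$ is
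\begin{equation}\label{eq:V1}
V_1(\Omega)=\frac1{\omega_{d-1}}\int_{\Sph}h\,d\Hs^{d-1}=\sqrt{2\pi}\;\E\,h(Y),
\end{equation}
where $Y$ is a standard Gaussian vector. A finite positive measure $\sigma$ on $\Sph$ generates the \emph{zonoid} $Z_\sigma$ with support function $\frac12\int|\ip{\theta}{e}|\,d\sigma(e)$. Since $\int_{\Sph}|\ip{\theta}{e}|\,d\Hs^{d-1}(\theta)=2\omega_{d-1}$, we have $V_1(Z_\sigma)=\sigma(\Sph)$. See \cite{Sch} for background.

\begin{definition}
The measure $\sigma$ is \emph{admissible} if $Z_\sigma\subseteq\Omega$, that is, if
\begin{equation}\label{eq:adm}
\int|\ip{\theta}{e}|\,d\sigma(e)\le2h(\theta)\qquad\text{for all }\theta\in\R^d.
\end{equation}
We set $\N(\Omega)=\max\{\sigma(\Sph):\sigma\text{ admissible}\}$.
\end{definition}

The maximum exists by weak compactness, and it is positive.

\begin{proposition}\label{prop:N}
We have $\N(\Omega)\le V_1(\Omega)$, with equality if and only if $\Omega$ is a zonoid. In particular:
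\begin{itemize}
\item[(a)] For $d=2$, $\N(\Omega)$ is half the perimeter of $\Omega$.
\item[(b)] For a box it is the sum of the $d$ side lengths. For a ball of radius $b$ it is $d\omega_db/\omega_{d-1}$.
\end{itemize}
For the cross-polytope $\Omega=\{\|\xi\|_1\le1\}$ we have $\N(\Omega)=2\sqrt2$ in every dimension, whereas $V_1(\Omega)\asymp\sqrt{\log d}$.
\end{proposition}

\begin{proof}
Integrate \eqref{eq:adm} over the sphere. This gives $\sigma(\Sph)\le V_1(\Omega)$, with equality only if $Z_\sigma=\Omega$. Symmetric planar convex bodies, boxes and balls are zonoids, which gives (a) and (b).

For the cross-polytope, $h(\theta)=\|\theta\|_\infty$. The average of $|\ip{\theta}{e}|$ over $\theta\in\{\pm1\}^d$ is at least $|e|/\sqrt2$, by Szarek's sharp Khintchine inequality \cite{Sz}. Averaging \eqref{eq:adm} therefore gives $\sigma(\Sph)\le2\sqrt2$. The square spanned by the first two coordinate vectors and their negatives attains this value. The order of $V_1$ follows from \eqref{eq:V1}.
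\end{proof}

All our extremal examples are drawn on the discs provided by the next lemma, which is proved in Section~\ref{sec:discs}.

\begin{lemma}\label{lem:discs}
For every $\eps>0$ there are a nonzero $f\in\B_\Omega$ and a periodic family of closed flat $(d-1)$-dimensional discs such that $f$ vanishes on the discs, their mutual distances are bounded below by a positive number, and their surface density exceeds $\N(\Omega)-\eps$.
\end{lemma}

\section{A density theorem for arbitrary measures}\label{sec:main}

\begin{thm}\label{th:main}
There is a constant $C_\Omega$ with the following property. Let $r>0$, $C_\Omega r^{1/4}\le\eps\le1$ and $R>0$. Assume that $0<\Theta_r(\mu)<\infty$ and
\begin{equation}\label{eq:hyp}
\mu(B_R(x))\ge(1+\eps)\,\N(\Omega)\,\Theta_r(\mu)\,|B_R|\qquad\text{for all }x\in\R^d.
\end{equation}
Then $\mu$ is sampling for $\B_\Omega$ with bounds
\[
A=\Theta_r(\mu)\,r^{C_\Omega(R+1/\eps)/\eps},\qquad B=C_\Omega\,\Theta_r(\mu)\,r^{-4/3}.
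\]
Moreover, every Borel set that carries $\mu$ contains a uniformly discrete set of stable sampling for $\B_\Omega$.

In particular, these conclusions hold for some $R$ if $C_\Omega r^{1/4}\le1$ and \eqref{eq:intro} is satisfied.
\end{thm}

The discrete conclusion is the Nyquist condition (C1) of \cite{GRUV}. The theorem rests on the following bound for the set where a bandlimited function is small.

\begin{proposition}\label{prop:small}
There is a constant $K$, depending only on $\Omega$, with the following property. Let $0<r\le1/3$, $0<\delta\le1/4$ and $L\ge2\delta^{-2}$. Let $F\in\B^\infty_{(1+\delta)\Omega}$ be real-valued with $\|F\|_\infty=1$. Then there is a ball $B^*$ of radius $(1-\delta)L$ such that every measure $\mu$ with $\Theta_r(\mu)<\infty$ satisfies
\[
\mu\big(\{p\in B^*:|F(p)|<r^{KL}\}\big)\le(1+K\delta+Kr^{1/4})\,\N(\Omega)\,\Theta_r(\mu)\,|B_L|.
\]
\end{proposition}

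In the next three subsections $r,\delta,L,F$ are fixed as in the proposition, and
\[
\lambda=1+\delta,\qquad s=1/\delta,\qquad\kappa=r^{1/3},\qquad\tau=\kappa r/4,\qquad\eta=r^{K_1L}.
\]
The constant $K_1$ depends only on $\Omega$ and is chosen in Lemma~\ref{lem:window}.

\subsection{Choice of a window}

Define continuous plurisubharmonic functions on $\C^d$ by
\[
\psi=\log\max(|F|,\eta),\qquad\Psi(z)=\frac1{|B_L|}\int_{B_L}\psi(z+u)\,du .
\]
Both are at most $2\pi\lambda h(y)$ at $z=x+iy$. Let $M=\sup_{\R^d}\Psi\le0$. By the Phragm\'en--Lindel\"of principle (Lemma~\ref{lem:PL}),
\begin{equation}\label{eq:PL}
\Psi(x+iy)\le M+2\pi\lambda h(y).
\end{equation}
After a translation we may assume that
\begin{equation}\label{eq:max}
\Psi(0)\ge M-1 .
\end{equation}
In these coordinates the ball of the proposition will be $B^*=B_{(1-\delta)L}$.

\begin{lemma}\label{lem:window}
If $K_1$ is large enough, then $|\{x\in B_L:|F(x)|\le3\eta\}|\le r^{2d}|B_L|$.
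\end{lemma}

\begin{proof}
Choose $x_1\in\R^d$ with $|F(x_1)|\ge1/2$. The ball $\mathbb B\subset\C^d$ of radius $2L$ about $x_1$ contains $B_L(x_1)+iB_L$. The function $\psi-2\pi\lambda h(y)$ is nonpositive, so the sub-mean value inequality and \eqref{eq:PL} give
\[
-\log2\le CL+\frac1{|\mathbb B|}\int_{B_L(x_1)+iB_L}\big(\psi-2\pi\lambda h(y)\big)\le CL+cM .
\]
Hence $\Psi(0)\ge-C_1L$, with $C_1$ independent of $K_1$. If $K_1>C_1$, then $\log\eta<-C_1L$. So there is $x_2\in B_L$ with $|F(x_2)|\ge e^{-C_1L}$.

Suppose that the set $E$ in the statement has measure greater than $r^{2d}|B_L|$. Using polar coordinates about $x_2$, we find $\theta\in\Sph$ such that $\{t\in[0,1]:x_2+2Lt\theta\in E\}$ has length at least $cr^{2d}$. The function $\phi(\zeta)=e^{C_1L}F(x_2+2L\zeta\theta)$ satisfies $|\phi(0)|\ge1$, and $|\phi|\le e^{CL}$ for $|\zeta|\le4$. The Remez inequality (Lemma~\ref{lem:remez}) yields
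\[
1\le(Cr^{-2d})^{CL}\,3\eta\,e^{C_1L}\le r^{-C_2L}\eta,
\]
with $C_2$ independent of $K_1$. This is false if $K_1>C_2$.
\end{proof}

\subsection{An algebraic level set and its area}

By Lemma~\ref{lem:walls} there is a set $\mathcal E$ of at most $C/\kappa$ nonzero vectors such that, for $e,e'\in\Sph$,
\begin{equation}\label{eq:walls}
\ip{e}{\theta}\ip{e'}{\theta}>0\ \text{ for all }\theta\in\mathcal E\quad\Longrightarrow\quad|e-e'|\le\kappa/8 .
\end{equation}

By Cauchy's estimate, the homogeneous Taylor term of $F$ of degree $k$ is at most $e^{CL}2^{-k}$ for $|z|\le2L$. So there is a real polynomial $P$ of degree at most $n$, where $n\le CL\log(1/r)$, such that
\begin{equation}\label{eq:P}
|P(z)-F(z)|\le\eta/2\qquad(z\in\C^d,\ |z|\le2L).
\end{equation}
We take a Taylor polynomial with error $\eta/4$ and add a tiny multiple of $\sum z_j^2$, so that also $\partial_\theta P\not\equiv0$ for all $\theta\in\mathcal E$.

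For a level $a>0$ consider the following subsets of $\R^d$:
\begin{gather*}
S=\{P^2<a^2\},\qquad V=\{P^2=a^2\},\\
W=\bigcup_{\theta\in\mathcal E}\{x\in V:\partial_\theta P(x)=0\}.
\end{gather*}
For all but countably many $a$, the numbers $\pm a$ are regular values of $P$ and $\dim W\le d-2$. Indeed, $P$ has finitely many critical values. Also $\Hs^{d-1}$ is $\sigma$-finite on $\{\partial_\theta P=0\}$, so only countably many level sets of $P$ meet this set in dimension $d-1$. We call such $a$ \emph{generic}. In that case $V$ is a smooth hypersurface with unit normal $\nu=\nabla(P^2)/|\nabla(P^2)|$, which points out of $S$.

\begin{lemma}\label{lem:area}
There is a generic $a\in[\eta,2\eta]$ such that
\[
\Hs^{d-1}(V\cap B_{L-s})\le2(1+C\delta)\,\N(\Omega)\,|B_L| .
\]
\end{lemma}

\begin{proof}
We first claim that, for each $x\in B_L$ and each choice of sign,
\[
\frac1\eta\int_\eta^{2\eta}\big(\psi(x)-\log|P(x)\pm a|\big)_+\,da\le10 .
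\]
If $|F(x)|\ge5\eta$, then $|P(x)\pm a|\ge|F(x)|/2$ and the claim is clear. Otherwise $\psi(x)\le\log(5\eta)$, and we use $\int_\R\log^+(5\eta/|t|)\,dt=10\eta$.

Now average over $x\in B_L$ and apply Markov's inequality. In view of \eqref{eq:max}, we obtain a generic $a\in[\eta,2\eta]$ such that
\begin{equation}\label{eq:low}
\frac1{|B_L|}\int_{B_L}\log|P(x)-b|\,dx\ge M-41\qquad\text{for }b=\pm a.
\end{equation}

Fix $b=\pm a$ and $\theta\in\Sph$, and let $V_b=\{P=b\}\cap B_{L-s}$. For $x\in B_L$ with $P(x)\ne b$, Jensen's formula gives
\[
\sum_{\substack{t\in\R\\P(x+t\theta)=b}}\log^+\frac s{|t|}\le\frac1{2\pi}\int_0^{2\pi}\log|P(x+se^{i\varphi}\theta)-b|\,d\varphi-\log|P(x)-b| .
\]
We average this over $x\in B_L$. By \eqref{eq:P}, $|P-b|\le4e^\psi$ on the circles involved. By \eqref{eq:PL} and \eqref{eq:low}, the average of the right side is therefore at most $4\lambda s\,h(\theta)+C$.

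On the left side, we integrate first along each line parallel to $\theta$. Each point of $V_b$ on that line contributes $\int_{-s}^s\log(s/|t|)\,dt=2s$. By the area formula for the projection of $V_b$ onto $\theta^\perp$,
\[
\frac1{|B_L|}\int_{V_b}|\ip{\theta}{\nu}|\,d\Hs^{d-1}\le2\lambda h(\theta)+\frac Cs\le2(1+C\delta)\,h(\theta).
\]
The last step uses that $h\ge c$ on the sphere.

This inequality holds for all $\theta$ at once. So the image under $\nu$ of surface measure on $V_b$, divided by $(1+C\delta)|B_L|$, is admissible. Its mass is at most $\N(\Omega)$. Adding the two bounds for $b=\pm a$ proves the lemma.
\end{proof}

From now on $a$ is the level given by Lemma~\ref{lem:area}.

\subsection{Pairs of flat sheets}

Let $c_0$ be the volume of the cone $\{x\in B_1:x_1\ge|x|/2\}$. We call $p\in S$ \emph{good} if
\[
\dist(p,W)>2r\qquad\text{and}\qquad|S\cap B_\tau(p)|<c_0\tau^d .
\]
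Two almost flat sheets of $V$ pass close to each good point. This compensates for the factor $2$ in Lemma~\ref{lem:area}.

\begin{lemma}\label{lem:sheets}
If $p$ is good, then
\[
\Hs^{d-1}\big(\{x\in V:p\in\Pi_r(x,\nu(x))\}\big)\ge2(1-\kappa)^{d-1}\omega_{d-1}r^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the open ball of radius $2r$ about $p$. None of the functions $\ip{\nu}{\theta}$, $\theta\in\mathcal E$, vanishes on $V\cap U$. By \eqref{eq:walls}, any two normals on the same connected component of $V\cap U$ differ by at most $\kappa/8$.

At least two components meet $B_\tau(p)$. Otherwise there is $e\in\Sph$ with $|\nu-e|\le1/8$ on $V\cap B_\tau(p)$. Take a unit vector $\theta$ with $\ip{\theta}{e}\le-1/2$. If the segment from $p$ to $p+\tau\theta$ met $V$, we would have $\ip{\nu}{\theta}\ge0$ at the first such point, because $p\in S$. But $\ip{\nu}{\theta}\le-1/2+1/8$. So all these segments lie in $S$. They fill a cone of volume $c_0\tau^d$, which is impossible for a good point.

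Consider one of the two components, a point $q\in B_\tau(p)$ on it, and $e=\nu(q)$. The component contains a graph
\[
x=q+u+g(u)e,\qquad u\in e^\perp,\quad|u|\le r,
\]
with $g(0)=0$ and $|\nabla g|\le\kappa/4$. To see this, continue the solution given by the implicit function theorem along the rays of $e^\perp$. The slope bound follows from $|\nu-e|\le\kappa/8$. It keeps the solution within distance $\tau+r+\kappa r/4<2r$ of $p$, so the continuation does not stop.

For $|u|\le(1-\kappa)r$ we have $|p-x|\le\tau+|u|+|g(u)|\le r$ and
\[
|\ip{p-x}{\nu(x)}|\le\tau+|g(u)|+\kappa r/8\le\kappa r=r^{4/3}.
\]
Thus $p\in\Pi_r(x,\nu(x))$. These points $x$ have area at least $\omega_{d-1}((1-\kappa)r)^{d-1}$ on each of the two components.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Write $\Theta=\Theta_r(\mu)$ and take $K\ge K_1+1$. If $p\in B^*$ and $|F(p)|<r^{KL}$, then $|F(p)|<\eta/2$, and so $p\in S$ by \eqref{eq:P}. We cover $S\cap B^*$ by three sets.

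Let $G$ be the set of good points in $B^*$. Since $\delta L\ge s+1$, the center of a plate that meets $B^*$ lies in $B_{L-s}$. Lemma~\ref{lem:sheets} and Fubini's theorem give
\begin{align*}
2(1-\kappa)^{d-1}\omega_{d-1}r^{d-1}\mu(G)&\le\int_{V\cap B_{L-s}}\mu\big(\Pi_r(x,\nu(x))\big)\,d\Hs^{d-1}(x)\\
&\le\omega_{d-1}r^{d-1}\,\Theta\,\Hs^{d-1}(V\cap B_{L-s}).
\end{align*}
By Lemma~\ref{lem:area},
\[
\mu(G)\le(1+C\delta+C\kappa)\,\N(\Omega)\,\Theta\,|B_L| .
\]

Let $X_1=\{p\in B^*:\dist(p,W)\le2r\}$ and $T=\{x\in B_L:\dist(x,W)\le3r\}$. The set $W$ is a union of at most $C/\kappa$ algebraic sets of dimension at most $d-2$, each defined by polynomials of degree at most $n$. Since $nr/L\le Cr\log(1/r)\le C$, Wongkew's theorem (Lemma~\ref{lem:wongkew}) gives
\[
|T|\le C\kappa^{-1}r^2\log^2(1/r)\,|B_L| .
\]
By Fubini's theorem and \eqref{eq:balls},
\[
\mu(X_1)\le\frac1{|B_r|}\int_T\mu(B_r(x))\,dx\le C\,\Theta\,r^{1/3}\log^2(1/r)\,|B_L| .
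\]

Finally, let $X_2=\{p\in B^*:|S\cap B_\tau(p)|\ge c_0\tau^d\}$. On $S\cap B_L$ we have $|F|\le3\eta$. By Lemma~\ref{lem:window} and \eqref{eq:balls},
\[
\mu(X_2)\le\frac1{c_0\tau^d}\int_{S\cap B_L}\mu(B_\tau(x))\,dx\le C\,\Theta\,r^{5d/3-1}|B_L| .
\]
The sets $G$, $X_1$, $X_2$ cover $S\cap B^*$. Each of $\kappa$, $r^{1/3}\log^2(1/r)$ and $r^{5d/3-1}$ is at most $Cr^{1/4}$, and the proposition follows.
\end{proof}

\subsection{The sampling inequality}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $\Theta=\Theta_r(\mu)$. The upper bound follows from \eqref{eq:balls}, which gives $\mu(B_1(x))\le C\Theta r^{-4/3}$.

Put $\delta=c_1\eps$ and $L=(R+2/\delta)/\delta$, so that $L\ge2\delta^{-2}$ and $R\le\delta L$. Let $B^*$ be any ball of radius $(1-\delta)L$. Integrating \eqref{eq:hyp} over the concentric ball of radius $(1-2\delta)L$ gives
\[
\mu(B^*)\ge(1+\eps)(1-2\delta)^d\,\N(\Omega)\,\Theta\,|B_L| .
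\]
Choose $c_1\le1/4$ small and $C_\Omega$ large, depending only on $\Omega$, so that $r\le1/3$ and
\[
(1+\eps)(1-2\delta)^d-(1+K\delta+Kr^{1/4})\ge\eps/2 .
\]

Let $0\neq F\in\B^\infty_{(1+\delta)\Omega}$. Its real and imaginary parts lie in the same space because $\Omega$ is symmetric, and one of them has norm at least $\|F\|_\infty/2$. Proposition~\ref{prop:small}, applied to this part, yields
\begin{equation}\label{eq:large}
\mu\big(\{|F|\ge\tfrac12r^{KL}\|F\|_\infty\}\big)\ge\tfrac\eps2\,\N(\Omega)\,\Theta\,|B_L|\ge c\,\Theta .
\end{equation}
Therefore $\int|F|^2\,d\mu\ge c\,\Theta\,r^{2KL}\|F\|_\infty^2$. By Lemma~\ref{lem:L2}, the lower bound in \eqref{eq:samp} holds with the constant $c\,\delta^d\Theta\,r^{2KL}$. Since $\delta\ge cr^{1/4}$ and $1\le L\le C(R+1/\eps)/\eps$, this is at least the stated value of $A$ after we enlarge $C_\Omega$.

Now let $\Gamma$ carry $\mu$. By \eqref{eq:large}, $\sup_\Gamma|F|\ge\frac12r^{KL}\|F\|_\infty$. Let $\Lambda$ be a maximal $\beta$-separated subset of $\Gamma$. For small $\beta$, the gradient bound gives $\sup_\Lambda|F|\ge\frac14r^{KL}\|F\|_\infty$ for all $F\in\B^\infty_{(1+\delta)\Omega}$. Lemma~\ref{lem:L2}, applied to the counting measure of $\Lambda$, shows that $\Lambda$ is a set of stable sampling.
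\end{proof}

\begin{remark}
For fixed $\eps$, the form $r^{CR}$ of the lower bound cannot be improved. The example is the usual one for the Logvinenko--Sereda theorem. Let $\mu$ be Lebesgue measure on $\{\dist(x_1,R\mathbb Z)\le\gamma R\}$, with $\gamma=Cr^{4/3}$, $r$ small and $R$ large. Then $\Theta_r(\mu)\asymp r^{4/3}$, and \eqref{eq:hyp} holds with $\eps=1$ and radius $2R$. Fix $\phi\in\B_{\Omega/2}$ with $\phi(0)=1$, and let $m=\lfloor cR\rfloor$. The function
\[
f(x)=\sin^m(\pi x_1/R)\,\phi\big(x-(R/2,0,\dots,0)\big)
\]
belongs to $\B_\Omega$. It satisfies $\|f\|_2\ge c$ and $\int|f|^2\,d\mu\le C(\pi\gamma)^{2m}$.
\end{remark}

\section{Critical densities for surfaces, curves and points}\label{sec:crit}

In each of the following settings, an estimate of $\Theta_r$ gives the sufficient condition, and Lemma~\ref{lem:discs} gives the matching examples. These examples are not even sets of uniqueness.

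\subsection{Hypersurfaces}

For a closed set $\Gamma\subset\R^d$, let $\mu_\Gamma$ be the restriction of $\Hs^{d-1}$ to $\Gamma$ and put
\[
\varphi(\Gamma)=\limsup_{r\to0}\ \sup_x\frac{\mu_\Gamma(B_r(x))}{\omega_{d-1}r^{d-1}} .
\]
The regularity assumption of \cite{JM,JMV} bounds this quantity. We call $\Gamma$ \emph{regular} if $\varphi(\Gamma)\le1$.

\begin{thm}\label{th:surf}
If $\varphi(\Gamma)<\infty$ and $D^-(\mu_\Gamma)>\varphi(\Gamma)\N(\Omega)$, then $\mu_\Gamma$ is sampling for $\B_\Omega$. Moreover,
\[
\sup\{D^-(\mu_\Gamma):\Gamma\text{ regular, }\mu_\Gamma\text{ not sampling}\}=\N(\Omega).
\]
\end{thm}

\begin{proof}
Since $\limsup_{r\to0}\Theta_r(\mu_\Gamma)\le\varphi(\Gamma)$, condition \eqref{eq:intro} holds for small $r$. Conversely, the union of the discs in Lemma~\ref{lem:discs} is regular, because a small ball meets at most one of them.
\end{proof}

By Proposition~\ref{prop:N}, the critical path density in the plane is half the perimeter of $\Omega$, for every symmetric convex spectrum.

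\subsection{Curves}

Let $\Gamma\subset\R^d$ be a closed set that is a one-dimensional $C^2$ submanifold. We say that $\Gamma$ has \emph{thickness at least $\rho$} if the open normal discs of radius $\rho$ at distinct points of $\Gamma$ are disjoint. This models sensors with a minimal turning radius whose paths keep a minimal distance. We allow any number of components and do not impose the non-degeneracy condition (C2) of \cite{GRUV}.

Let $\ell^*(\Omega,\rho)$ be the supremum of the lower path densities of those $\Gamma$ with thickness at least $\rho$ whose arc length is not sampling for $\B_\Omega$.

\begin{thm}\label{th:curves}
For $d\ge3$ and $\rho\to0$,
\[
(1-o(1))\frac{\N(\Omega)}{(2\rho)^{d-2}}\le\ell^*(\Omega,\rho)\le(1+o(1))\frac{\N(\Omega)}{\omega_{d-2}\,\rho^{d-2}} .
\]
In $\R^3$ the two bounds agree, and
\[
\lim_{\rho\to0}2\rho\,\ell^*(\Omega,\rho)=\N(\Omega).
\]
\end{thm}

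\begin{proof}
Put $r=\rho^{6/7}$, $w=r^{4/3}=\rho^{8/7}$ and $b=\sqrt{w\rho}$. Then each of the ratios $w/b$, $b/\rho$ and $\rho/r$ tends to $0$.

Fix a plate $\Pi=\Pi_r(x,e)$. For $p\in\Gamma\cap\Pi$, let $D_p$ be the set of vectors $v$ normal to $\Gamma$ at $p$ with $|v|<\rho$ and $|\ip{v}{e}|\le b-w$. This set is symmetric. The projection of $e$ onto the normal space has length at most $1$, so $D_p$ contains a cylinder of height $2(b-w)$ and radius $\sqrt{\rho^2-b^2}$. Hence
\[
\Hs^{d-1}(D_p)\ge2(b-w)\,\omega_{d-2}(\rho^2-b^2)^{(d-2)/2}.
\]

The map $(p,v)\mapsto p+v$ is injective. Its Jacobian is $|1-\ip{v}{k(p)}|$, where $k$ is the curvature vector. By symmetry, the integral of the Jacobian over $D_p$ is at least $\Hs^{d-1}(D_p)$. The image lies in $\{y\in B_{r+\rho}(x):|\ip{y-x}{e}|\le b\}$. Comparing volumes gives
\[
\Hs^1(\Gamma\cap\Pi)\cdot2(b-w)\,\omega_{d-2}(\rho^2-b^2)^{(d-2)/2}\le2b\,\omega_{d-1}(r+\rho)^{d-1}.
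\]
Thus arc length on $\Gamma$ has $\Theta_r\le(1+o(1))/(\omega_{d-2}\rho^{d-2})$, uniformly in $\Gamma$. Theorem~\ref{th:main} gives the upper bound.

For the lower bound, take the discs of Lemma~\ref{lem:discs}. On each disc $D$ choose orthonormal coordinates $(x',x'')\in\R^2\times\R^{d-3}$ with origin at the center, in a periodic way. Draw all the circles
\[
\{|x'|=(2j+1)\rho,\ x''=2\rho m\},\qquad j=0,1,2,\dots,\quad m\in\mathbb Z^{d-3},
\]
that are contained in $D$. Their total length is $(1+o(1))\Hs^{d-1}(D)/(2\rho)^{d-2}$. For small $\rho$, all circles have radius at least $\rho$ and mutual distance at least $2\rho$. So their union has thickness at least $\rho$, and a nonzero function in $\B_\Omega$ vanishes on it. Let $\rho\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Points}

Let $D^*(\Omega,\rho)$ be the supremum of the lower Beurling densities of the sets $\Lambda\subset\R^d$ that have mutual distances at least $2\rho$ and are not sampling for $\B_\Omega$. Let $\Delta_k$ be the largest density of a packing of congruent balls in $\R^k$.

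\begin{thm}\label{th:points}
We have
\[
\lim_{\rho\to0}\ \omega_{d-1}\,\rho^{d-1}D^*(\Omega,\rho)=\Delta_{d-1}\,\N(\Omega).
\]
\end{thm}

\begin{proof}
The largest number of points with mutual distances at least $2$ in a ball of radius $T$ in $\R^k$ is $(\Delta_k+o(1))T^k$ as $T\to\infty$.

Take $r=\rho^{6/7}$ and $w=\rho^{8/7}$ again. Project the points of $\Lambda$ in a plate onto its middle hyperplane. The projections lie in a ball of radius $r$ and have mutual distances at least $2\sqrt{\rho^2-w^2}$. So the counting measure of $\Lambda$ has
\[
\Theta_r\le(1+o(1))\,\frac{\Delta_{d-1}}{\omega_{d-1}\rho^{d-1}},
\]
and Theorem~\ref{th:main} gives the upper bound. For the lower bound, place optimal packings periodically on the discs of Lemma~\ref{lem:discs}.
\end{proof}

\section{A condition that holds at every scale}\label{sec:gauss}

Theorem~\ref{th:main} needs small plates and has an error term. Both restrictions disappear if we measure concentration by Gaussians and use $V_1(\Omega)$ in place of $\N(\Omega)$. Let $g_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. Surface measure $\mu$ on a hyperplane has $\sqrt{2\pi t}\,\|\mu*g_t\|_\infty=1$.

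\begin{thm}\label{th:gauss}
Suppose that for some $t>0$
\[
D^-(\mu)>V_1(\Omega)\,\sqrt{2\pi t}\;\|\mu*g_t\|_\infty .
\]
Then $\mu$ is sampling for $\B_\Omega$. If $\Omega$ is a zonoid, no smaller constant than $V_1(\Omega)$ has this property.
\end{thm}

The proof combines Lelong's lower bound for the area of a complex zero set, which was used for real zeros in \cite{Ber}, with a convexity property of Gaussian averages. The latter is a hyperbolic version of the rotation $X\cos\tau+Y\sin\tau$ used in \cite{Kane}.

\begin{proposition}\label{prop:gauss}
If $0\ne F\in\B_\Omega^\infty$ vanishes on the support of $\mu$ and $\mu*g_t\le1$, then $D^-(\mu)\le\sqrt{2\pi t}\,V_1(\Omega)$.
\end{proposition}

\begin{proof}
Normalize $\|F\|_\infty=1$ and let $\psi=\log|F|\le2\pi h(y)$. The sub-mean value inequality at a point where $F\neq0$ gives $\int_{|z|\le T}|\psi|=O(T^{2d+1})$. So $\psi$ and the positive measure $m=\Delta\psi$ on $\C^d=\R^{2d}$ have polynomial growth, and we may differentiate their Gaussian averages. Let $X,Y$ be independent standard Gaussian vectors in $\R^d$, and put $Z=X+iY$. The law of $Z$ is invariant under multiplication by $e^{i\varphi}$.

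\emph{Step 1: the mass near a zero.} Let $p\in\R^d$ with $F(p)=0$. The function $\zeta\mapsto\log|F(p+\zeta Z)/\zeta|$ is subharmonic. Therefore $\E\,\psi(p+\sqrt u\,Z)-\frac12\log u$ is nondecreasing in $u>0$. Differentiating and using the heat equation gives
\begin{equation}\label{eq:lelong}
u\int g_u(x-p)\,g_u(y)\,dm(x+iy)\ge1 .
\end{equation}

\emph{Step 2: the mass in a large window.} For large $L$ let $\Psi(z)=\E\,\psi(z+LX)$. This function is plurisubharmonic, at most $2\pi h(y)$, and not identically $-\infty$. By Lemma~\ref{lem:PL}, the number $M=\sup_{\R^d}\Psi$ is finite and $\Psi\le M+2\pi h(y)$. Translate $F$ and $\mu$ so that $\Psi(0)\ge M-1$. For $\tau>0$ define
\[
J(\tau)=\E\,\Psi(L\sinh\tau\,Z)=\E\,\psi(LX\cosh\tau+iLY\sinh\tau).
\]
By the sub-mean value inequality and \eqref{eq:V1},
\[
M-1\le J(\tau)\le M+\sqrt{2\pi}\,V_1(\Omega)\,L\sinh\tau .
\]

For fixed $Z$, the function $\zeta\mapsto\psi\big(\frac L2(e^\zeta Z+e^{-\zeta}\overline Z)\big)$ is subharmonic and $2\pi i$-periodic. Its mean over a vertical period is convex in $\tau=\operatorname{Re}\zeta$, and the expectation of this mean is $J(\tau)$. Hence $J$ is convex.

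Fix $\tau$ by $L\tanh\tau=\sqrt t$, and let $\tau_1=L^{-1/2}$. As $L\to\infty$,
\begin{equation}\label{eq:Jprime}
J'(\tau)\le\frac{J(\tau_1)-J(\tau)}{\tau_1-\tau}\le(1+o(1))\sqrt{2\pi}\,V_1(\Omega)\,L .
\end{equation}
With $u=L^2\sinh^2\tau$, the heat equation also gives
\begin{equation}\label{eq:heat}
\tanh\tau\;J'(\tau)=u\int g_{L^2+u}(x)\,g_u(y)\,dm(x+iy).
\end{equation}

\emph{Step 3: comparison.} Since $L^2u/(L^2+u)=t$, we have
\[
g_{L^2}(p)\,g_u(x-p)=g_{L^2+u}(x)\;g_t\Big(p-\frac{L^2}{L^2+u}\,x\Big).
\]
Multiply \eqref{eq:lelong} by $g_{L^2}(p)$ and integrate against $\mu$. Using $\mu*g_t\le1$, \eqref{eq:heat} and \eqref{eq:Jprime}, we obtain
\[
\int g_{L^2}\,d\mu\le\tanh\tau\;J'(\tau)\le(1+o(1))\sqrt{2\pi t}\,V_1(\Omega).
\]
The Gaussian $g_{L^2}$ is a mixture of normalized indicators of balls with radii of order $L$. So the lower limit of the left side is at least $D^-(\mu)$, whichever translations were made.
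\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
The measures $\mu(B_1(x))$ are uniformly bounded, which gives the upper bound. Choose $0<\delta\le1$ such that the hypothesis still holds for $(1+\delta)\Omega$. By Lemma~\ref{lem:L2} it suffices to show that $\int|F|^2\,d\mu$ is bounded below on the unit sphere of $\B^\infty_{(1+\delta)\Omega}$.

Suppose not. Then there are translates $\mu_k$ of $\mu$ and functions $F_k$ on this sphere with $|F_k(0)|\ge1/2$ and $\int|F_k|^2\,d\mu_k\to0$. Along a subsequence, $F_k\to F\ne0$ locally uniformly and $\mu_k\to\mu'$ vaguely. The limit $F$ vanishes on the support of $\mu'$. Semicontinuity gives $\mu'*g_t\le\|\mu*g_t\|_\infty$ and $D^-(\mu')\ge D^-(\mu)$. This contradicts Proposition~\ref{prop:gauss} for the spectrum $(1+\delta)\Omega$.

Finally, surface measure on the discs of Lemma~\ref{lem:discs} satisfies $\sqrt{2\pi t}\,\|\mu*g_t\|_\infty\to1$ as $t\to0$. For a zonoid $\N(\Omega)=V_1(\Omega)$, so the constant is sharp.
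\end{proof}

\section{Conclusion}\label{sec:conc}

For a convex symmetric spectrum, the densest sets on which sampling fails are, to first order, drawn on families of hyperplanes whose normals generate a zonoid inside the spectrum. This gives one sufficient condition for surfaces, curves and points, with the exact constant and with explicit stability bounds. The condition is sharp for each class as a whole. It is not necessary for an individual trajectory, as the examples of \cite{GRUV} show.

Some problems are left open. For curves in dimension $d\ge4$ the two constants in Theorem~\ref{th:curves} differ, and closing the gap is a packing problem for tubes in $\R^{d-1}$. Theorems~\ref{th:curves} and~\ref{th:points} are asymptotic in $\rho$, and we do not know the critical densities for fixed $\rho$. We also do not know whether Theorem~\ref{th:gauss} holds with $\N(\Omega)$ in place of $V_1(\Omega)$.

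\section{Auxiliary results and proofs}\label{sec:tech}

\subsection{Two results from the literature}

\begin{lemma}[{Kovrijkine \cite[Lemma 1]{Kov}}]\label{lem:remez}
There is an absolute constant $C_0\ge1$ with the following property. Let $\phi$ be analytic for $|\zeta|<5$, with $|\phi(0)|\ge1$, and let $M_\phi=\max_{|\zeta|\le4}|\phi(\zeta)|$. If $E\subseteq[0,1]$ has positive measure, then
\[
\sup_{[0,1]}|\phi|\le(C_0/|E|)^{\log M_\phi/\log2}\sup_E|\phi| .
\]
\end{lemma}

\begin{lemma}[{Wongkew \cite{Won}; see also \cite{BL}}]\label{lem:wongkew}
Let $W\subset\R^d$ be a real algebraic set of dimension at most $d-2$, defined by polynomials of degree at most $n$. For $0<t\le L$,
\[
|\{x\in B_L:\dist(x,W)\le t\}|\le C_d\,L^d\sum_{j=2}^d(nt/L)^j,
\]
where $C_d$ depends only on $d$.
\end{lemma}

\subsection{Two standard arguments}

\begin{lemma}\label{lem:PL}
Let $\lambda>0$, and let $\Psi$ be plurisubharmonic on $\C^d$ with $\Psi(x+iy)\le2\pi\lambda h(y)$. If $\Psi\le M$ on $\R^d$, then $\Psi(x+iy)\le M+2\pi\lambda h(y)$.
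\end{lemma}

\begin{proof}
The function $\zeta\mapsto\Psi(x+\zeta y)-2\pi\lambda h(y)\operatorname{Im}\zeta$ is subharmonic or identically $-\infty$. It is bounded above on the upper half-plane and at most $M$ on the real line. By the extended maximum principle it is at most $M$ at $\zeta=i$.
\end{proof}

The following passage from $L^\infty$ to $L^2$ is well known; compare \cite{OU,JM}.

\begin{lemma}\label{lem:L2}
Let $0<\delta\le1$, and let $\mu$ be locally finite. If $\int|F|^2\,d\mu\ge A_0\|F\|_\infty^2$ for all $F\in\B^\infty_{(1+\delta)\Omega}$, then $\int|f|^2\,d\mu\ge c\,\delta^dA_0\|f\|_2^2$ for all $f\in\B_\Omega$.
\end{lemma}

\begin{proof}
Fix $\phi\in\B_\Omega$ with $\phi(0)=1$. The function $F_x(p)=f(p)\phi(\delta(p-x))$ belongs to $\B^\infty_{(1+\delta)\Omega}$, and $\|F_x\|_\infty\ge|f(x)|$. Apply the hypothesis to $F_x$ and integrate over $x$.
\end{proof}

\subsection{Cutting the sphere into small cells}

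\begin{lemma}\label{lem:walls}
For $0<\kappa<1$ there is a set $\mathcal E$ of at most $C/\kappa$ nonzero vectors that satisfies \eqref{eq:walls}.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_d$ be the standard basis and $m=\lceil8\sqrt d/\kappa\rceil$. Let $\mathcal E$ consist of the vectors $b_j$ and $b_i-\frac kmb_j$, where $i\ne j$ and $k$ is an integer with $|k|\le m$.

Let $e,e'$ be as in \eqref{eq:walls}, and choose $j$ with $|e_j|$ maximal. Then $e_j$ and $e_j'$ have the same sign. For $i\ne j$, the ratios $e_i/e_j$ and $e_i'/e_j'$ lie in the same interval $(k/m,(k+1)/m)$. So $e/|e_j|$ and $e'/|e'_j|$ differ by at most $\sqrt d/m\le\kappa/8$. Both vectors have length at least $1$, and the nearest-point projection onto the unit ball is a contraction.
\end{proof}

\subsection{Discs in a zero set. Proof of Lemma~\ref{lem:discs}.}\label{sec:discs}

Let $\sigma$ be admissible with mass $\N(\Omega)$. Approximate $\sigma$ weakly by finitely supported measures. The left side of \eqref{eq:adm} then converges uniformly on the sphere. After shrinking and perturbing slightly, we obtain finitely many pairwise non-parallel vectors $v_j\in\mathbb Q^d$ such that
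\[
\sum_j[-v_j/2,v_j/2]\subset\Omega^\circ,\qquad\sum_j|v_j|>\N(\Omega)-\eps/2 .
\]

The function $F(x)=\prod_j\sin(\pi\ip{x}{v_j})$ is periodic, and its spectrum lies in this sum of segments. Multiplying $F$ by a nonzero Schwartz function with sufficiently small spectrum gives $f$.

Modulo a period lattice, the zero set of $F$ is a finite union of flat tori of codimension one, with surface density $\sum_j|v_j|$. These tori intersect each other in a closed set of zero area. By Vitali's covering theorem, finitely many disjoint closed discs that avoid the intersections cover the zero set, up to a set of surface density less than $\eps/2$. By compactness their mutual distances are positive. Their lifts to $\R^d$ form the required family. \qed

\begin{thebibliography}{99}

\bibitem{BL} S.~Basu and A.~Lerario. Hausdorff approximations and volume of tubes of singular algebraic sets. arXiv:2104.05053.

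\bibitem{Ber} B.~Berndtsson. Zeros of analytic functions of several variables. \emph{Ark. Mat.} 16 (1978), 251--262.

\bibitem{Beu} A.~Beurling. \emph{The Collected Works of Arne Beurling, Vol.~2: Harmonic Analysis}. Birkh\"auser, 1989.

\bibitem{DF} H.~Donnelly and C.~Fefferman. Nodal sets of eigenfunctions on Riemannian manifolds. \emph{Invent. Math.} 93 (1988), 161--183.

\bibitem{GRUV} K.~Gr\"ochenig, J.~L. Romero, J.~Unnikrishnan and M.~Vetterli. On minimal trajectories for mobile sampling of bandlimited fields. \emph{Appl. Comput. Harmon. Anal.} 39 (2015), 487--510.

\bibitem{Guth} L.~Guth. Restriction estimates using polynomial partitioning II. \emph{Acta Math.} 221 (2018), 81--142.

\bibitem{JNR} P.~Jaming, F.~Negreira and J.~L. Romero. The Nyquist sampling rate for spiraling curves. arXiv:1811.01771.

\bibitem{JM} B.~Jaye and M.~Mitkovski. A sufficient condition for mobile sampling in terms of surface density. arXiv:2103.06340.

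\bibitem{JMV} B.~Jaye, M.~Mitkovski and M.~N. Vempati. A sharp sufficient condition for mobile sampling in terms of surface density. arXiv:2308.13509.

\bibitem{Kane} D.~M. Kane. The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. \emph{Comput. Complexity} 20 (2011), 389--412.

\bibitem{Kov} O.~Kovrijkine. Some results related to the Logvinenko--Sereda theorem. \emph{Proc. Amer. Math. Soc.} 129 (2001), 3037--3047.

\bibitem{Lan} H.~J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. \emph{Acta Math.} 117 (1967), 37--52.

\bibitem{OU} A.~Olevskii and A.~Ulanovskii. \emph{Functions with Disconnected Spectrum}. University Lecture Series 65, Amer. Math. Soc., 2016.

\bibitem{RUZ} A.~Rashkovskii, A.~Ulanovskii and I.~Zlotnikov. On 2-dimensional mobile sampling. arXiv:2005.11193.

\bibitem{Ron} L.~I. Ronkin. On discrete sets of uniqueness for entire functions of several variables of exponential type. \emph{Dokl. Akad. Nauk SSSR} 218 (1974), 764--767.

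\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. 2nd ed., Cambridge University Press, 2014.

\bibitem{Sz} S.~J. Szarek. On the best constants in the Khinchin inequality. \emph{Studia Math.} 58 (1976), 197--208.

\bibitem{UV} J.~Unnikrishnan and M.~Vetterli. Sampling high-dimensional bandlimited fields on low-dimensional manifolds. \emph{IEEE Trans. Inform. Theory} 59 (2013), 2103--2127.

\bibitem{Won} R.~Wongkew. Volumes of tubular neighbourhoods of real algebraic varieties. \emph{Pacific J. Math.} 159 (1993), 177--184.

\bibitem{Yom} Y.~Yomdin. Remez-type inequality for discrete sets. \emph{Israel J. Math.} 186 (2011), 45--60.

\end{thebibliography}

\end{document}
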